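\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hist}{\mathcal H}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sav}{\mathrm{sav}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DistCut}{\textsc{DistCut}}
\newcommand{\PairCut}{\textsc{PairCut}}
\newcommand{\SampleCut}{\textsc{SampleCut}}

\title{The Power of Memory in\\ Random-Order Online Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online metric facility location with uniform opening costs when the requests arrive in random order. The optimal competitive ratio was known to lie between $2$ (Kaplan, Naori, Raz SODA'23) and $2.42$ (Huang, Jiang 2026). We improve both bounds: (i) a simple randomized algorithm is $2.31$-competitive, and (ii) no algorithm is $2$-competitive, even for independent requests from a known distribution. The second result is due to small clusters: against solutions whose clusters are all large, we achieve the tight ratio $2+\eps$. The $2.31$-competitive algorithm remembers the requests at which it did not open, and opens when another request soon appears close to one of them.
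\end{abstract}

\section{Introduction}

In online facility location~\cite{Meyerson}, requests $v_1,\dots,v_n$ in a known metric space are revealed one at a time. The algorithm can open a facility anywhere at unit cost. It has to connect each request to an open facility before seeing the next one, and it pays the length of the connection. No decision can be undone. In the \emph{random-order model}, an adversary picks the requests, which are then shuffled uniformly.

Meyerson~\cite{Meyerson} gave the first constant competitive ratio in this model. Kaplan, Naori and Raz~\cite{KNR} obtained the ratio $3$ and proved a lower bound of $2$. Huang and Jiang~\cite{HJ} then showed that, when $n$ is known, a deterministic rule called \DistCut{} has ratio just below $2.42$. They also proved it optimal among all rules, randomized or not, that decide whether to open at a request from its arrival time and its distance to the open facilities. Two questions remain. Can a more general algorithm beat $2.42$? Is $2$ the right answer?

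\paragraph{Beating $2.42$ with Memory.}
Our first algorithm adds one test to the cutoff rule of~\cite{HJ}. It also opens at a request that has a much closer neighbor among the earlier unopened requests than among the facilities, provided that it is still early enough. As in~\cite{HJ}, the number $n$ is known.

\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro-main}
Online facility location has a randomized $2.31$-competitive algorithm in the random-order model. It opens facilities only at the current request and takes $O(n^2)$ time.
\end{theorem}

\paragraph{The Tight Ratio for Large Clusters.}
The value $2$ is the right answer if the offline solution may not use small clusters. The algorithm here takes exponential time.

\begin{theorem}[See Theorem~\ref{thm:large}]\label{thm:intro-large}
For every $\eps>0$ there are a number $K_0$ and a random-order algorithm whose expected cost is at most $2+\eps$ times the cost of any solution that assigns at least $K_0$ requests to each of its facilities. For every $K_0$, a factor below $2$ is impossible.
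\end{theorem}

\paragraph{The Optimal Ratio Exceeds $2$.}
Without this restriction, $2$ cannot be achieved. Following~\cite{HJ}, call an algorithm \emph{request-local} if it opens facilities only at request locations.

\begin{theorem}[Proved in Section~\ref{sec:lower}]\label{thm:intro-lower}
The random-order competitive ratio of a randomized algorithm is at least the value in the following table.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & $n$ known & $n$ unknown\\
\midrule
any algorithm & $2.0001$ & $4e^2/(2e^2-1)>2.145$\\
request-local algorithm & $2.01$ & $2e^2/(e^2-1)>2.313$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

In particular, no request-local algorithm can match Theorem~\ref{thm:intro-main} without knowing $n$. We do not determine the optimal ratio, which now lies in $[2.0001,\,2.31]$. For deterministic algorithms, the upper bound of~\cite{HJ} remains the best known.

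\subsection{Our Techniques}

\DistCut{} opens at a request that arrives before time about $\mu D$, where $D$ is its distance to the open facilities. On a sparse star this gives ratio $2(1+\mu)$, so we have to lower $\mu$. But then the rule too often misses a tight cluster altogether. Such a cluster produces two early requests close to each other, and our new test opens at the second one. The analysis has two parts.

\paragraph{False alarms are already paid for.}
The requests that would open because of an earlier request $y$ are all close to $y$. If there are many of them, opening one saves the others more than it costs, so the net loss caused by $y$ is small. Moreover, each of them had an earlier chance to open by the cutoff rule, which would have shortened the connection of $y$. These chances pay for the loss (Lemma~\ref{lem:loss}). As a result, the new test does not increase the coefficient $2(1+\mu)$ of the offline connection cost.

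\paragraph{Both spread-out and tight clusters gain.}
Suppose that the $K$ requests of an offline cluster are at distance about $D$ from the facilities and the first one does not open. The analysis of~\cite{HJ} charges $KD$ for this event. By pairing each request with the others, we replace $KD$ by $KD/2+x/2$, where $x$ is a weighted count of the neighbors within distance $D/2$. If $x$ is small, the charge is halved. If $x$ is large, the second request is likely to open and then saves at least $x$.

\subsection{Related Work}

The closest work is~\cite{HJ}. From it we take the cutoff rule, the use of the first request of a cluster as an anchor, and the contrast between sparse and dense instances. Basing openings on earlier nearby requests is familiar from deterministic algorithms for adversarial order~\cite{Fotakis,ABUV}, where the optimal ratio is $\Theta(\log n/\log\log n)$~\cite{Fotakis}. Learning large clusters from an initial sample is a standard idea; see~\cite{Moshkovitz,HMS} for random-order clustering. Our lower bounds hide the offline centers as in~\cite{KNR} and embed a randomized ski-rental problem~\cite{KMMO}. Other recent work treats different models: Peng and Tang~\cite{PT} study nonuniform costs and prescribed facility sites, and Grandoni, Leonardi and Russo~\cite{GLR} study requests arriving in batches.

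\section{Preliminaries}

We write $x^+=\max\{x,0\}$ and treat copies of a point as distinct requests. The online and optimal offline costs are $\ALG$ and $\OPT$. An algorithm is $c$-competitive if $\E[\ALG]\le c\cdot\OPT$ for every multiset of requests.

\paragraph{Truncation.}
For the upper bounds we replace $d$ by the metric $\min\{d,1\}$ and set $d(u,\varnothing)=1$. This does not increase any offline cost. It does not change the online cost, since our algorithms open at every request at distance $1$.

\paragraph{Time stamps.}
Our algorithms draw $n$ independent $\mathrm{Exp}(1)$ variables and give the $i$th smallest to the $i$th request as its arrival time. This is their only use of randomness and of $n$. Since the order is uniform, the arrival times $t_u$ of the requests are independent $\mathrm{Exp}(1)$ variables. So, given the history $\Hist_t$ of arrivals up to time $t$, every pending request arrives at rate $1$.

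Let $D_t(u)$ be the distance from $u$ to the facilities opened strictly before time $t$, and let $D_{t+}(u)$ be the distance just after time $t$. It is nonincreasing in $t$, and $D_t(u)\le D_t(w)+d(u,w)$.

\paragraph{Clusters.}
Fix an offline solution. A \emph{cluster} $C$ is the set of requests assigned to one facility, and $R(C)$ is their total connection cost. By the triangle inequality,
\begin{equation}\label{eq:pairs}
\sum_{\{u,w\}\subseteq C}d(u,w)\le(|C|-1)R(C).
\end{equation}
We denote the first request of $C$ by $p$ and the first two arrival times in $C$ by $T_1<T_2$. The request $p$ is uniform in $C$ and independent of $T_1$, which is exponential with rate $|C|$.

\section{The Pair-Based Cutoff Algorithm}\label{sec:main}

Let
\[
\mu=0.155,\qquad \tau(a)=\frac{\mu a}{1-a/6}\quad(0\le a\le1).
\]
A point $u$ is \emph{eager} at time $t$ if $t<\tau(D_t(u))$. It is eager up to some \emph{cutoff time} $c_u$ and never afterwards. Put $a_u=\tau^{-1}(c_u)$. By monotonicity,
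\begin{equation}\label{eq:a}
D_t(u)\ge a_u\ \text{ for }t<c_u,\qquad D_t(u)\le a_u\ \text{ for }t>c_u.
\end{equation}
If $c_w<c_u$, applying \eqref{eq:a} at a time between them gives $a_u\le a_w+d(u,w)$. Hence
\begin{equation}\label{eq:lip}
|a_u-a_w|\le d(u,w).
\end{equation}

\begin{algorithm}[h]
\caption{\PairCut}
\begin{algorithmic}[1]
\For{each request $v$, arriving at time $t$}
  \If{$D_t(v)=1$ or $v$ is eager}
     \State Open a facility at $v$
  \ElsIf{some earlier unopened request $y$ has $D_t(v)-2d(v,y)>3(t-c_y)$}
     \State Open a facility at $v$ \Comment{$y$ \emph{triggers} $v$}
  \EndIf
  \State Connect $v$ to the nearest open facility
\EndFor
\end{algorithmic}
\end{algorithm}

An unopened request $y$ has $c_y\le t_y$, and $c_y$ is found by one scan of the open facilities and their opening times. Each round therefore takes $O(n)$ time.

\begin{theorem}\label{thm:main}
For every multiset of requests, \PairCut{} satisfies $\E[\ALG]\le2.31\cdot\OPT$.
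\end{theorem}

Section~\ref{sec:loss} bounds the cost of unnecessary openings, and Section~\ref{sec:decomp} reduces the theorem to a single cluster. Section~\ref{sec:second} estimates the gain from the second request of the cluster. Section~\ref{sec:sum} adds up the terms.

\subsection{Paying for Openings}\label{sec:loss}

For a request $y$ and $m>0$, let
\[
N_t(y,m)=\bigl|\{u\ne y:\ t_u\ge t,\ D_t(u)-2d(u,y)>m\}\bigr|,\qquad
h_t(y,m)=\min\Bigl\{N_t(y,m),\frac1{4m}\Bigr\}.
\]
Both are nonincreasing in $t$. Every request $u$ counted by $N_t(y,m)$ satisfies
\begin{equation}\label{eq:witness}
D_t(y)-d(u,y)\ge D_t(u)-2d(u,y)>m,
\end{equation}
so $h_t(y,m)=0$ for $m\ge D_t(y)$. Define the \emph{loss} of $y$ by $\Lambda_y=0$ if $y$ opens, and otherwise by
\[
\Lambda_y=\int_{t_y}^\infty h_t\bigl(y,3(t-c_y)\bigr)\,dt .
\]
It will bound the net cost of the openings that $y$ triggers. The \emph{surcharge} $\Sigma_y$ is $1-D_{t_y}(y)$ if $y$ is eager on arrival and $0$ otherwise. Finally, put
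\[
B_t(D)=\bigl(\mu D-(1-D/6)t\bigr)^+,\qquad \Phi_t(D)=B_t(D)+\tfrac1{36}\min\{D,t/\mu\}.
\]
Both are nondecreasing in $D$, and $B_t(D)$ is nonincreasing in $t$.

\begin{lemma}[Opening charges]\label{lem:loss}
Let $\rho$ be a stopping time and $D=D_{\rho+}(y)$. Let $\Gamma_y$ be the total decrease in the distance of $y$ caused by requests that are eager when they arrive during $(\rho,t_y)$. On the event $t_y>\rho$,
\begin{enumerate}
\item[(a)] $\E[\Sigma_y\mid\Hist_\rho]\le B_\rho(D)$,
\item[(b)] $\E[\Lambda_y\mid\Hist_\rho]\le D/36$,
\item[(c)] $\E[\Lambda_y-\Gamma_y\mid\Hist_\rho]\le\min\{D,\rho/\mu\}/36$.
\end{enumerate}
\end{lemma}

\begin{proof}
All expectations are conditional on $\Hist_\rho$.

(a) Since $y$ arrives at rate $1$, \eqref{eq:a} gives $\E[\Sigma_y]\le\E[(1-a_y)(c_y-\rho)^+]$. If $c_y>\rho$, then $a_y\le D$ and $(1-a_y)(c_y-\rho)\le(1-a_y/6)(\tau(a_y)-\rho)=B_\rho(a_y)\le B_\rho(D)$.

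(b) Substituting $m=3(t-c_y)$ shows that, almost surely,
\begin{equation}\label{eq:loss}
\Lambda_y\le\frac13\int_0^\infty \one\{c_y<t_y\le c_y+m/3\}\,h_{c_y+m/3}(y,m)\,dm .
\end{equation}
The integrand vanishes for $m\ge D$. As $c_y$ is a stopping time, the indicator has expectation at most $m/3$ given any history in which $y$ is pending. So each $m<D$ contributes at most $\frac13\cdot\frac m3\cdot\frac1{4m}=\frac1{36}$.

(c) By the same estimate, the values $m\le\rho/\mu$ contribute at most $\min\{D,\rho/\mu\}/36$. Let $m>\rho/\mu$. If the integrand in \eqref{eq:loss} is nonzero, then $a_y>m$ by \eqref{eq:a} and \eqref{eq:witness}, so $t_y>c_y>\mu m$. The factor $h$ is then at most $N_{\mu m}(y,m)$. Conditioning on the history at time $\mu m$, we see that these values of $m$ contribute at most
\[
\frac19\int_{\rho/\mu}^\infty\E\bigl[\one\{t_y>\mu m\}\,m\,N_{\mu m}(y,m)\bigr]\,dm
=\frac1{9\mu}\,\E\int_\rho^{t_y}\frac t\mu\,N_t(y,t/\mu)\,dt .
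\]
A request $u$ counted by $N_t(y,t/\mu)$ has $D_t(u)>t/\mu$, so it is eager. It arrives at rate $1$, and by \eqref{eq:witness} its arrival lowers the distance of $y$ by more than $t/\mu$. The last expectation is therefore at most $\E[\Gamma_y]$. Since $9\mu\ge1$, the claim follows.
\end{proof}

\subsection{Cost Decomposition}\label{sec:decomp}

Fix an optimal solution. For the analysis only, every request is initially \emph{held}, and it may be \emph{released} at a stopping time $\rho_u<t_u$. Consider a cluster $C$. For $w\in C$, let $b_w=D_{T_1}(w)$ if $w$ is eager at time $T_1$, and $b_w=a_w$ otherwise. These values are known at time $T_1$.
\begin{itemize}
\item If the first request $p$ opens, all other requests of $C$ are released at time $T_1$.
\item Otherwise, a request $w\ne p$ is released at time $T_1$ if $\sum_{u\in C\setminus\{w\}}(b_w-2d(u,w))^+<1$. The rest are released at time $T_2$, except that a request arriving at $T_2$ while held is never released.
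\end{itemize}
If the second request of $C$ arrives held and opens, let $S_C$ be the total decrease it causes in the distances of the requests of $C$ released at time $T_1$. Otherwise let $S_C=0$. Define
\[
Q_C=(\text{cost of the requests of $C$ that arrive held})+\sum_{w\in C\text{ released}}D_{\rho_w+}(w)-S_C ,
\]
and, for $w\in C$,
\[
I_w=\begin{cases}
a_w/36&\text{if $w$ is not eager at time $T_1$,}\\
\Phi_{T_1}(d(p,w))&\text{if $w$ and $p$ are eager at time $T_1$,}\\
B_{T_1}(b_w)+b_w/36&\text{if $w$ is eager at time $T_1$ and $p$ is not.}
\end{cases}
\]

\begin{lemma}[Cluster decomposition]\label{lem:decomp}
$\E[\ALG]\le\sum_C\E\bigl[Q_C+\sum_{w\in C}I_w\bigr]$.
\end{lemma}

\begin{proof}
If $v$ opens, let $\sav(v)$ be the total decrease this causes in the distances of the requests $u$ with $\rho_u<t_v\le t_u$. These include $v$ itself if it was released. A released request $u$ costs $\one\{u\text{ opens}\}+D_{t_u+}(u)$. Therefore
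\begin{equation}\label{eq:identity}
\ALG=\sum_C(Q_C+S_C)+\sum_{v\text{ opens}}\bigl(\one\{v\text{ released}\}-\sav(v)\bigr).
\end{equation}

First consider triggered openings of released requests. At time $t$, assign each pending released request that would be triggered to one request $y$ that would trigger it. Let $W$ be the set assigned to $y$, and let $m=3(t-c_y)$. Then $|W|\le N_t(y,m)$. The requests in $W$ contribute to the last sum in \eqref{eq:identity} at an expected rate of at most
\[
\sum_{v\in W}\Bigl(1-\sum_{u\in W}\bigl(D_t(u)-d(u,y)-d(v,y)\bigr)\Bigr)
=|W|-|W|\sum_{u\in W}\bigl(D_t(u)-2d(u,y)\bigr)\le|W|-m|W|^2 .
\]
This is at most $h_t(y,m)$. So these openings contribute at most $\sum_y\E[\Lambda_y]$ in expectation.

If any other released request $v$ opens, then its unit cost minus the decrease in its own distance equals $\Sigma_v$. We have not yet used the decreases that eager or held requests cause for other requests. These include $\Gamma_w$, taken with $\rho=T_1$, for each released request $w$ whose cluster has an eager first request. They also include every $S_C$. Nothing is counted twice, because $S_C$ concerns a cluster whose first request did not open. Hence
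\[
\E[\ALG]\le\E\Bigl[\sum_CQ_C+\sum_w\Lambda_w+\sum_{w\text{ released}}\Sigma_w-\sum_w\Gamma_w\Bigr],
\]
where the last sum runs over the requests just described.

It remains to bound the terms of each $w$ by $\E[I_w]$, using Lemma~\ref{lem:loss}. If $w$ is not eager at time $T_1$, then $\Sigma_w=0$, and we apply (b) with $\rho=c_w$. If $w=p$ is eager, it has no terms. If $w\ne p$ and both are eager, we apply (a) and (c) with $\rho=T_1$. If $w$ is eager and $p$ is not, we apply (b) with $\rho=T_1$ and (a) with $\rho=\rho_w$.
\end{proof}

\subsection{The Gain from the Second Request}\label{sec:second}

Fix a cluster $C$, put $K=|C|$ and $k=K-1$, and condition on the arrival times of all requests outside $C$. From now on, $c_w$ and $a_w$ refer to the run with $C$ deleted, so they are constants. That run agrees with the true run before time $T_1$. Almost surely, $w$ is eager at time $T_1$ exactly when $T_1<c_w$, and otherwise its cutoff time is the same in both runs. So $b_w$ and $I_w$ are unchanged, and $b_w=\max\{a_w,D_{T_1}(w)\}$.

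For distinct $u,w\in C$, define
\[
\sigma_{uw}=k\,(a_w-2d(u,w))^+,\qquad x_w=\sum_{u\in C\setminus\{w\}}(a_w-2d(u,w))^+ .
\]
Thus $x_w$ is the average of $\sigma_{uw}$ over $u$. Opening at $w$ has a net gain of about $x_w-1$. We use only a part $L_w\eta_w$ of it, where
\[
L_w=\max\Bigl\{1,\frac{ka_w}{7.5}\Bigr\},\qquad \eta_w=\eta\Bigl(\frac{x_w}{L_w}\Bigr),\qquad \eta(\xi)=\min\Bigl\{\frac78(\xi-1)^+,\frac{15}4\Bigr\}.
\]
The scaling ensures that $\sigma_{uw}/L_w$ and $x_w/L_w$ lie in $[0,7.5]$. Finally, set
\[
s_{uw}=\frac{\sigma_{uw}}{3L_w}-0.027,\qquad \psi_{uw}(\ell)=L_w\eta_w\bigl(1-e^{\ell-s_{uw}}\bigr)^+ .
\]

\begin{lemma}[Second-request gain]\label{lem:second}
Condition also on $p$ and $T_1$. If $T_1<c_p$, then $Q_C\le1+\sum_{w\ne p}d(p,w)$. If $T_1>c_p$, then with $\ell=K(T_1-c_p)$,
\[
\E[Q_C]\le a_p+\bigl(1-\tfrac25x_p\bigr)^++\sum_{w\ne p}\Bigl(b_w-\frac{\psi_{pw}(\ell)}k\Bigr).
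\]
\end{lemma}

\begin{proof}
The first statement holds because $p$ opens. Let $T_1>c_p$. When $w$ is fixed, we drop the subscripts of $\sigma_{pw}$, $s_{pw}$, $L_w$ and $\eta_w$.

\emph{Case 1: $p$ does not open.} It pays at most $a_p$. For $t>T_1$, consider the run in which no further request of $C$ arrives before time $t$, and let $\delta_w(t)=k(b_w-D_t(w))$. This is nonnegative and nondecreasing in $t$. If $w$ opens at time $t$, the total distance of $C\setminus\{p\}$ falls by
\[
\Delta_w(t)=\sum_{u\in C\setminus\{p\}}(D_t(u)-d(u,w))^+\ge\sum_{u\in C\setminus\{w\}}(D_t(w)-2d(u,w))^+\ge\sum_{u\in C\setminus\{w\}}(b_w-2d(u,w))^+-\delta_w(t).
\]
In the first inequality, the term $u=w$ on the left dominates the term $u=p$ on the right. The second request is uniform in $C\setminus\{p\}$ and independent of $T_2$. Hence
\[
\E[Q_C]\le a_p+\sum_{w\ne p}b_w-\frac1k\sum_{w\text{ held}}\E[V_w(T_2)],
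\]
where the last sum is over the requests still held after time $T_1$, and
\[
V_w(t)=\delta_w(t)+\one\{w\text{ would open at time }t\}\,(\Delta_w(t)-1).
\]
The release rule gives $V_w\ge0$ for held $w$. If $\eta=0$, this is all we need. If $\eta>0$, then $x_w>1$, so $w$ is held, and we show that $\E[V_w(T_2)]\ge\psi_{pw}(\ell)$.

Measure time by $\theta=k(t-c_p)$. On this scale $p$ arrives no later than $\ell$, and the second request follows after an $\mathrm{Exp}(1)$ delay. If $w$ would open, then $V_w\ge x_w-1\ge L\eta$. If it would not, then $p$ does not trigger it, so $V_w=\delta_w\ge\sigma-3\theta\ge\sigma-3L\theta$.

Let $\theta^*$ be the infimum of the times after the arrival of $p$ at which $w$ would not open; if there are none, we are done. Put $\delta^*=(\sigma/L-3\theta^*)^+$. Then $V_w\ge L\eta$ before $\theta^*$. Since $\delta_w$ is nondecreasing, $V_w\ge L\min\{\eta,\delta^*\}$ after $\theta^*$. Therefore
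\[
L\eta-\E[V_w(T_2)]\le L(\eta-\delta^*)^+e^{\ell-\theta^*}\le L(\eta-\delta^*)^+e^{\delta^*/3}\,e^{\ell-\sigma/(3L)}\le L\eta\,e^{\ell-s},
\]
by Claim~\ref{clm:numbers}(a). Together with $V_w\ge0$, this gives $\E[V_w(T_2)]\ge\psi_{pw}(\ell)$.

\emph{Case 2: $p$ opens although it is not eager.} Then
\[
Q_C\le1+\sum_{w\ne p}\min\{b_w,d(p,w)\}\le1+\sum_{w\ne p}\bigl(b_w-(a_w-d(p,w))^+\bigr).
\]
If $\psi_{pw}(\ell)>0$, then $\sigma>0$ and $ka_w\ge x_w\ge L(1+8\eta/7)$. Claim~\ref{clm:numbers}(b) then gives
\[
\psi_{pw}(\ell)\le L\eta\bigl(1-e^{-\sigma/(3L)}\bigr)\le\tfrac3{10}(ka_w+\sigma)=\tfrac35k\,(a_w-d(p,w)).
\]
So three fifths of each term $(a_w-d(p,w))^+$ cover $\psi_{pw}(\ell)/k$. By \eqref{eq:lip}, $a_w-d(p,w)\ge a_p-2d(p,w)$, so the other two fifths sum to at least $\frac25x_p$.
\end{proof}

Given $T_1>c_u$, the variable $K(T_1-c_u)$ is $\mathrm{Exp}(1)$. The resulting mean of $\psi_{uw}$ is
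\[
\bar\psi_{uw}=L_w\eta_w\,g(s_{uw}),\qquad g(s)=1-(1+s^+)e^{-s^+}.
\]
Since $s_{uw}\le2.5$ and $\eta_w\le15/4$, Claim~\ref{clm:numbers}(c) implies
\begin{equation}\label{eq:psibar}
L_w\eta_w\Bigl(\frac{31}{300}\cdot\frac{\sigma_{uw}}{L_w}-\frac3{40}\Bigr)\le\bar\psi_{uw}\le\frac{\sigma_{uw}}2 .
\end{equation}

\subsection{Summing over Pairs}\label{sec:sum}

Let $q_w=\Prb[T_1>c_w]=e^{-Kc_w}$. For distinct $u,w\in C$, collect the terms charged for $w$ when $u$ comes first:
\[
J_{uw}=\E\Bigl[\one\{T_1<c_u\}\,d(u,w)+\one\{T_1>c_u\}\Bigl(b_w-\frac{\psi_{uw}(K(T_1-c_u))}k\Bigr)+\one\{T_1<c_w\}\,I_w\Bigm|p=u\Bigr].
\]
By Lemma~\ref{lem:second} and the definition of $I_w$,
\begin{equation}\label{eq:total}
\E\Bigl[Q_C+\sum_wI_w\Bigr]\le1+\frac1K\sum_wq_w\Bigl(a_w+\bigl(1-\tfrac25x_w\bigr)^+-1+\frac{Ka_w}{36}\Bigr)+\frac1K\sum_{\{u,w\}}(J_{uw}+J_{wu}).
\end{equation}

\begin{lemma}[Pair bound]\label{lem:pair}
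Let $M_{uw}=a_w/2+(\sigma_{uw}/2-\bar\psi_{uw})/k$. Then
\[
J_{uw}+J_{wu}\le\Bigl(2+2\mu+\frac2K\Bigr)d(u,w)+q_wM_{uw}+q_uM_{wu}.
\]
\end{lemma}

\begin{proof}
Assume that $c_w\le c_u$. Write $d=d(u,w)$ and $\pi=q_w-q_u=\Prb[c_w<T_1<c_u]$.

\emph{Connection terms.} If $c_w<T_1<c_u$, then $b_u=D_{T_1}(u)\le a_w+d$. So the terms other than $I_u$ and $I_w$ sum to at most
\[
2d+\pi a_w+q_u\Bigl(a_w-d-\frac{\bar\psi_{uw}}k\Bigr)+q_u(a_u-d)-q_w\frac{\bar\psi_{wu}}k
\le2d+\pi a_w+q_uM_{uw}+q_uM_{wu}.
\]
By \eqref{eq:psibar}, $M_{uw}\ge a_w/2$. Hence this is at most $2d+\pi a_w/2+q_wM_{uw}+q_uM_{wu}$.

\emph{Opening terms.} If $T_1<c_w$, each of the two orders contributes $\Phi_{T_1}(d)$. If $T_1>c_u$, neither contributes. At a time $T_1=t$ in between, only $J_{wu}$ contributes, and it contributes at most
\[
B_t(a_w+d)+\frac{a_w+d}{36}\le B_t(d)+\frac d{36}+\Bigl(\mu+\frac t6+\frac1{36}\Bigr)a_w\le2\Phi_t(d)+\Bigl(\frac\mu{1-a_u/6}+\frac1{36}\Bigr)a_w .
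\]
Here we used $t\le\tau(a_u)$ and $\Phi_t(d)\ge\max\{B_t(d),d/36\}$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
2K\,\E[\Phi_{T_1}(d)]+\pi Ka_w\,\frac{19/36+\mu}{1-a_u/6}\le2\mu Kd+2d .
\end{equation}

Put $r=\mu Kd$, $z=Kc_w$ and $G=\E\min\{r,KT_1\}=1-e^{-r}$. We have
\[
K\Phi_t(d)\le r-\Bigl(1-\frac d6-\frac1{36\mu}\Bigr)\min\{r,Kt\},
\]
so the first term of \eqref{eq:goal} is at most $2r-1.64\,G+d/3$.

For the second term, let $\beta=(1-a_w/6)(1-a_u/6)$. By \eqref{eq:lip}, $K(c_u-c_w)=\mu K(a_u-a_w)/\beta\le r/\beta$. So $\pi\le e^{-z}G/\beta$ by concavity. Also $Ka_w=(1-a_w/6)z/\mu$. Thus the second term is at most
\[
\frac{4.41\,ze^{-z}G}{(1-a_u/6)^2}\le4.41\,ze^{-z}\,G\,(1+0.44\,a_u).
\]
Now $a_uG\le a_wr+d\le(z+1)d$. Since $ze^{-z}\le1/e$ and $z(z+1)e^{-z}\le0.84$, the second term is at most $1.63\,G+1.64\,d$. Adding the two estimates proves \eqref{eq:goal}.
\end{proof}

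\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert Lemma~\ref{lem:pair} into \eqref{eq:total}. By \eqref{eq:pairs}, the multiples of $d(u,w)$ sum to at most $2(1+\mu)\frac{K+1}K\cdot\frac{K-1}KR(C)\le2.31\,R(C)$. Hence
\[
\E\Bigl[Q_C+\sum_wI_w\Bigr]\le2.31\,R(C)+1+\frac1K\sum_wq_wY_w,
\]
where
\[
Y_w=a_w-1+\frac{Ka_w}{36}+\frac{ka_w}2+\Bigl[\frac{x_w}2+\bigl(1-\tfrac25x_w\bigr)^+-\sum_{u\ne w}\frac{\bar\psi_{uw}}k\Bigr].
\]
Let $\xi=x_w/L_w$. By \eqref{eq:psibar} and Claim~\ref{clm:numbers}(d), the bracket is at most
\[
L_w\Bigl(\frac\xi2+\bigl(1-\tfrac25\xi\bigr)^+-\eta(\xi)\bigl(\tfrac{31}{300}\xi-\tfrac3{40}\bigr)\Bigr)\le\frac98L_w .
\]
Writing $a=a_w$ and considering the two possible values of $L_w$, we get
\[
Y_w\le\max\Bigl\{\frac{19}{36}Ka+\frac a2+\frac18,\ \ \frac{61}{90}Ka+\frac{7a}{20}-1\Bigr\}.
\]
With $z=Kc_w$ we have $q_w=e^{-z}$ and $Ka=(1-a/6)z/\mu$. For fixed $z$, both expressions are affine in $a$, so we may take $a\in\{0,1\}$. This gives
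\[
Y_w\le\max\{3.41z+0.125,\ \ 2.84z+0.625,\ \ 4.38z-1,\ \ 3.65z-0.65\}.
\]
Since $(\alpha z+\beta)e^{-z}\le\alpha e^{\beta/\alpha-1}$ for $\alpha>0$, the four cases bound $q_wY_w$ by $1.302$, $1.303$, $1.283$ and $1.124$. Thus $\E[Q_C+\sum_wI_w]\le2.31\,(1+R(C))$ for every choice of the arrival times outside $C$. Lemma~\ref{lem:decomp} completes the proof.
\end{proof}

\section{Ratio $2+\eps$ for Large Clusters}\label{sec:large}

For $\lambda>0$, let $\mathrm{Cut}(\lambda)$ be the following version of \DistCut. It maintains a set $F$, initially empty, and adds a request $v$ to $F$ if $t_v<\lambda\,d(v,F)$. Our algorithm uses a small $\lambda$ to serve the first requests and a large $\lambda$ to collect candidate facilities. It then selects candidates using a sample.

\begin{algorithm}[h]
\caption{\SampleCut, with parameter $\eps\in(0,1/2]$}
\begin{algorithmic}[1]
\State Set $\theta=\eps^7$ and $\theta'=\theta-\ln(1-\eps^2)$
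\State Until time $\theta$, run $\mathrm{Cut}(\eps)$ and open the points of its set $F$
\State Until time $\theta$, also simulate $\mathrm{Cut}(1/\eps)$ and call its set $G$
\State Let $S$ be the set of requests arriving in $(\theta,\theta']$
\State At time $\theta'$, open a set $\hat A\subseteq G$ minimizing $|A|+\eps^{-2}\sum_{u\in S}d(u,F\cup A)$
\end{algorithmic}
\end{algorithm}

Each request is connected to the nearest of the facilities above that is already open. A request at distance $1$ instead pays for a private facility, which is then ignored.

\begin{theorem}\label{thm:large}
Consider any solution with $f$ facilities and connection cost $R$, and let $W=\sum_C|C|e^{-\eps^7|C|}$. Then \SampleCut{} satisfies $\E[\ALG]\le(2+O(\eps))(f+R)+O(W)$.
\end{theorem}

\begin{proof}
We start with the anchor argument of~\cite{HJ}. Once $\mathrm{Cut}(\lambda)$ has processed the first request $p$ of a cluster, its set is within distance $T_1/\lambda$ of $p$. Every request $u$ of the cluster is then within $e_\lambda(u)=d(u,p)+T_1/\lambda$ of the same point. A later request $u$ is added only if $t_u<T_1+\lambda d(u,p)$, which has probability at most $\lambda d(u,p)$. By \eqref{eq:pairs},
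\[
\E|F|\le f+2\eps R,\qquad \E|G|\le f+2R/\eps,\qquad \E\sum_ue_\lambda(u)\le2R+f/\lambda .
\]

A first request that arrives by time $\theta$ has connection cost at most $\theta/\eps$. Given $p$ and $T_1$, any other request arrives by then with probability at most $\theta$, and it pays at most $e_\eps(u)$. So the expected connection cost up to time $\theta$ is $O(\eps)(f+R)$.

For $A\subseteq G$, let $L(A)=\sum_{u:\,t_u>\theta}d(u,F\cup A)$. The expected number of requests in clusters with $T_1>\theta$ is $W$. Let $A^*$ contain, for each other cluster, a point of $G$ nearest to its first request. Then
\[
\E[L(\varnothing)]\le2R+f/\eps+W,\qquad \E\bigl[|A^*|+L(A^*)\bigr]\le f+2R+\eps f+W .
\]

Condition on $\Hist_\theta$. Each pending request lies in $S$ independently with probability $\eps^2$, so serving $S$ costs $\eps^2L(\varnothing)$ in expectation. Every point of $G$ is within $\theta/\eps=\eps^6$ of $F$. Hence $s_u(A)=d(u,F)-d(u,F\cup A)$ lies in $[0,\eps^6]$. Let
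\[
Z(A)=\eps^{-2}\sum_{u\in S}s_u(A)-\sum_{u:\,t_u>\theta}s_u(A).
\]
A random variable with $|X|\le1$ satisfies $\E e^{X-\E X}\le e^{\E X^2}$. Apply this to $X_u=\pm\eps^{-4}s_u(A)\one\{u\in S\}$, for which $\E X_u^2\le s_u(A)$. We get $\E e^{\pm Z(A)/\eps^2}\le e^{L(\varnothing)}$. Summing over both signs and all $A$ and using Jensen's inequality gives
\[
\E\max_{A\subseteq G}|Z(A)|\le\eps^2\bigl(|G|+1+L(\varnothing)\bigr).
\]
The cost from time $\theta'$ on is at most $|\hat A|+L(\hat A)\le|A^*|+L(A^*)+2\max_A|Z(A)|$. Adding $|F|$ and the earlier connection costs and taking expectations proves the theorem.
\end{proof}

If all clusters are large enough in terms of $\eps$, then $W\le\eps f$. This proves the upper bound in Theorem~\ref{thm:intro-large}. Its tightness is shown at the end of the next section.

\section{Lower Bounds}\label{sec:lower}

We draw the requests independently from a fixed distribution. Given their multiset, the order is uniform, so a $c$-competitive algorithm has $\E[\ALG]\le c\,\E[\OPT]$. We may assume that the algorithm opens each facility in the round in which it first uses it. It then opens at most one facility per round.

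\paragraph{Two constructions.}
Both have $m$ \emph{groups} of leaves, a scale $\delta<1/2$ and at most $N$ requests. Each request is a uniformly random leaf. A parameter $\gamma$ records how much a request can save once its group has a facility.

For request-local algorithms, each group is a single leaf of a star with edges of length $\delta$, and $\gamma=2\delta$. If $K_j$ is the number of requests in group $j$, then
\begin{equation}\label{eq:optlocal}
\OPT\le1+\sum_j\min\{\delta K_j,\,1\}.
\end{equation}

For general algorithms, we hide the centers on two levels and set $\gamma=\delta$. Each group has $M$ leaves, and distances are shortest paths in the following graph. Two leaves are joined by an edge of length $\delta$ if they are in the same group, and of length $2\delta$ otherwise. Every nonempty set of at most $N$ leaves has a \emph{global hub}, joined to its members by edges of length $\delta$. If the set lies in one group, it also has a \emph{local hub}, joined to its members by edges of length $\delta/2$. The hubs do not shorten any distance between leaves. The offline solution can use the hubs of the requested sets, so
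\begin{equation}\label{eq:optgeneral}
\OPT\le1+\sum_j\min\{\delta K_j,\ 1+\delta K_j/2\}.
\end{equation}

\begin{lemma}[Opening does not help]\label{lem:lower}
Let $\lambda=(1-2\delta)/\gamma$. Suppose that $n$ is independent of the request locations and that, after each round, the expected number of remaining requests given the algorithm's information is at most $\lambda m$. Then $\E[\ALG]\ge2\delta\,\E[n]$ in the first construction, and $\E[\ALG]\ge2\delta\,\E[n]-N^3/M$ in the second.
\end{lemma}

\begin{proof}
Call a group \emph{served} once one of its leaves or local hubs is open. In the second construction, at most $N^2$ leaves are open or adjacent to an open hub, and the next request is one of them with probability at most $N^2/M$. Apart from this event, in both constructions, a request is at distance at least $2\delta-\gamma$ from the open facilities if its group is served, and at least $2\delta$ otherwise. So the round costs at least
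\[
2\delta-\gamma\,\one\{\text{its group was already served}\}+(1-2\delta)\,\one\{\text{a facility is opened}\},
\]
a quantity that is at most $1$. An opening serves at most one group, which receives at most $\lambda$ further requests in expectation. Since $\gamma\lambda=1-2\delta$, the last two terms have a nonnegative expected sum over all rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-lower}]
We always let $M\to\infty$ first.

\emph{Known $n$.} Take $n=N=\lambda m$ and let $m\to\infty$. Then $K_j$ converges to a Poisson variable $P$ with mean $\lambda$.

For general algorithms, take $\delta=1/4$, so that $\lambda=2$. In the limit, $\E[\ALG]/m\ge1$, while \eqref{eq:optgeneral} gives $\E[\OPT]/m\le\frac12-\frac18\E(P-8)^+$. Since
\[
\E(P-8)^+\ge e^{-2}\Bigl(\frac{2^9}{9!}+2\cdot\frac{2^{10}}{10!}\Bigr)>2.6\cdot10^{-4},
\]
the ratio exceeds $2.0001$.

For request-local algorithms, take $\delta=0.3$, so that $\lambda=2/3$. In the limit, $\E[\ALG]/m\ge0.4$, while \eqref{eq:optlocal} gives $\E[\OPT]/m\le0.2-0.2\,\Prb[P=4]-0.5\,\Prb[P=5]<0.199$. The ratio exceeds $2.01$.

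\emph{Unknown $n$.} Let $n$ be geometric with mean $\lambda m$, capped at $N$. Lemma~\ref{lem:lower} applies because the geometric distribution is memoryless. Let $N\to\infty$, then $m\to\infty$, then $\delta\to0$. The variable $\gamma n/m$ converges to $X\sim\mathrm{Exp}(1)$ in distribution, and its mean converges to $1$.

For general algorithms, $\OPT\le1+\min\{\delta n,\ m+\delta n/2\}$. For request-local algorithms, $\OPT\le1+\min\{\delta n,m\}$. The two ratios are therefore at least
\[
\frac2{\E\min\{X,1+X/2\}}=\frac2{1-e^{-2}/2}\qquad\text{and}\qquad\frac1{\E\min\{X/2,1\}}=\frac2{1-e^{-2}} .\qedhere
\]
\end{proof}

Finally, take the second construction with one group and $n=N$. As $M\to\infty$, every algorithm pays at least $\delta n$ in expectation, while one local hub serves all requests at cost $1+\delta n/2$. Letting $n\to\infty$ recovers the lower bound of $2$ from~\cite{KNR} against a solution with a single cluster. Hence the factor $2$ in Theorem~\ref{thm:intro-large} is tight.

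\appendix
\section{Elementary Inequalities}

\begin{claim}\label{clm:numbers}
Let $0\le y\le15/4$, and let $g$ and $\eta$ be the functions of Section~\ref{sec:second}.
\begin{enumerate}
\item[(a)] $(y-\delta)^+e^{\delta/3}\le y\,e^{0.027}$ for $\delta\ge0$.
\item[(b)] $y(1-e^{-\sigma/3})\le\frac3{10}(1+\frac87y+\sigma)$ for $\sigma\ge0$.
\item[(c)] $0.31s-0.066\le g(s)\le s^+/e$ for $s\le2.5$.
\item[(d)] $H(\xi):=\frac\xi2+(1-\frac25\xi)^+-\eta(\xi)(\frac{31}{300}\xi-\frac3{40})\le\frac98$ for $0\le\xi\le7.5$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) The left side is largest at $\delta=(y-3)^+$. For $y\le3$ its maximum is $y$. For $y>3$ the ratio of the maximum to $y$ is $3e^{y/3-1}/y\le0.8\,e^{1/4}<e^{0.027}$.

(b) Both sides are affine in $y$, and the case $y=0$ is clear. For $y=15/4$, the function $y(1-e^{-\sigma/3})-0.3\sigma$ is largest when $e^{-\sigma/3}=0.24$. Its value there is $2.85+0.9\ln0.24<1.57<\frac3{10}\cdot\frac{37}7$.

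(c) The case $s\le0$ is clear. For $s>0$ we have $g'(s)=se^{-s}\le1/e$, which gives the upper bound. Let $\varphi(s)=g(s)-0.31s+0.066$. On $[0,2.5]$ its derivative is negative, then positive, then negative. So its minimum is attained at $2.5$ or at the first zero of $\varphi'$, which lies in $[0.52,0.53]$. We have $\varphi(2.5)>0.003$ and $\varphi(0.52)>0.001$, and $|\varphi'|\le0.002$ on $[0.52,0.53]$. Hence $\varphi>0$.

(d) On $[0,1]$ we have $H=1+\xi/10\le1.1$. On $[1,\frac{37}7]$, the subtracted product equals $\frac{217}{2400}\xi^2-\frac{749}{4800}\xi+\frac{21}{320}$. So $H$ is a concave quadratic on each of $[1,\frac52]$ and $[\frac52,\frac{37}7]$, and the maxima of these quadratics are below $1.116$ and $1.1245$, respectively. On $[\frac{37}7,7.5]$ we have $H=\frac9{80}\xi+\frac9{32}\le\frac98$.
\end{proof}

\end{document}
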